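# Consensus without timestamps in the Heard-Of model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consensus algorithms that stay safe under arbitrary message loss, and need only a majority to make progress, order their attempts with timestamps. The standard algorithm without timestamps needs two thirds of the processes. We show that timestamps can be avoided. For every t < n/2, we give an algorithm for n anonymous processes that is always safe, makes progress with n − t processes, and solves binary consensus with O(1 + log(n/(n − 2t))) bits per process and per message. In particular, every threshold above 1/2 is achieved by a finite-state algorithm, and a strict majority is achieved with O(log n) bits. We also prove that the memory of every anonymous algorithm must grow with n/(n − 2t). Together these results determine exactly which global and eventual thresholds admit a finite-state consensus algorithm, with no restriction on its syntax.

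## 1 Introduction

A consensus algorithm that tolerates message loss may have to make an unbounded number of attempts before it succeeds. Each failed attempt leaves votes behind, and a process that has been cut off may bring an old vote back at any moment. Paxos and its relatives recognize old votes by numbering the attempts. It is natural to ask whether these unbounded numbers are part of the problem or only of its known solutions.

The Heard-Of model [8] is a convenient place to ask this, because it separates the memory of an algorithm from the implementation of its rounds. The OneThird algorithm [8] has finitely many states and is always safe, but its processes must hear from more than 2n/3 processes to make progress. With timestamps, more than n/2 is enough [8, 20].

Balasubramanian and Walukiewicz [3] characterized the consensus algorithms in a fragment of the model, and found the same division there. Without timestamps their conditions force some threshold to be at least 2/3, even with coordinators. Their fragment sends one variable at a time. They single this out as a severe restriction, and ask how far the model can be enriched while still admitting a characterization.

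We remove the restrictions on syntax altogether, and ask under which thresholds some finite-state algorithm solves consensus. It turns out that 2/3 is not a barrier.

- Every threshold θ > 1/2 is achieved by an anonymous, deterministic, always safe algorithm whose number of states does not depend on n.
- With n = 2t + 1 processes, O(log n) bits suffice for binary consensus, however long the period of message loss lasts.
- With n = 2t + 1 processes, every always safe anonymous algorithm needs Ω(log n / log log n) states.
- Finitely many states suffice again at threshold 1/2 if every process always hears some fixed positive fraction of the processes.

The algorithm is built on one observation. Suppose we have a consensus algorithm that is correct as long as at most N processes take part. If an instance of it produces two different results, then more than N processes took part, so few processes can hold old information. We start a new attempt only after such a failure. This lets us number attempts modulo 25, and gives an algorithm that is correct for more than N participants. Repeating the construction logarithmically many times covers all the processes.

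#### Related work

The classical algorithms for a correct majority use unbounded round or ballot numbers [7, 12, 18]. So does the algorithm without coordinators of Marić, Sprenger and Basin [20]. UniformVoting [8] has no timestamps, but its safety requires the heard-of sets of each round to intersect. Recent bounded-space protocols for Byzantine consensus [13] count memory in words, and a word may hold a view number.

Bounded timestamp systems [11, 17], the bounded register emulation of Attiya, Bar-Noy and Dolev [2], and self-stabilizing Paxos [5] recycle their labels. They use process identifiers and a polynomial number of bits. Delporte-Gallet et al. [9] solve consensus with finite memory using the failure detector S, under which some correct process is never suspected. Consensus for anonymous processes under partial synchrony is studied in [10]. We know of no earlier always safe algorithm for majorities with polylogarithmic memory, even with identifiers.

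We use several known ideas. Alternating an unreliable agreement procedure with an adopt-commit step is a standard design [1, 16]. Believing only what is reported by enough processes is the principle of masking quorums [19]. Resilience is boosted recursively, for a different problem, in [6]. The lower bound uses valency and connectivity arguments [15, 21], and the cloning of anonymous processes [14]. The new ingredients are the use of a failed instance as evidence of participation, and a measure on sets of states that decreases when processes are silenced.

#### Organization of the paper

Section 2 defines the model. Sections 3 and 4 state the results, and Section 5 gives examples. Sections 6 to 8 contain the proofs.

## 2 Heard-Of algorithms with finite memory

We fix a finite linearly ordered set D of values with |D| ≥ 2, and a symbol ? ∉ D. For a nonempty multiset H of values, smor(H) is its smallest most frequent value.

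#### Syntax

An *algorithm for n processes* consists of:

- a finite set Q of states;
- a function init: D → Q;
- a function δ that takes a state and a multiset of states, and returns a state;
- a function dec: Q → D ∪ {?}.

A process in state σ has *decided* v if dec(σ) = v. Decisions are irrevocable: if dec(σ) ≠ ?, then dec(δ(σ,H)) = dec(σ).

Processes have no identifiers and no access to the round number. They send their whole state, so log₂|Q| bounds both the memory and the message length in bits. A *finite-state algorithm* is a family of algorithms, one for each n, whose number of states is bounded independently of n.

#### Semantics

Let Π be a set of n processes. A *configuration* is a function c: Π → Q. For X ⊆ Π, we write c[X] for the multiset of states of the processes in X. An execution starts with each process p in state init(v_p), where v_p is its input. In a *round*, each process p hears some set X_p ⊆ Π and moves to δ(c(p), c[X_p]).

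We use the atomic communication predicates of [3]. A round satisfies φ_= if all processes receive the same multiset. It satisfies φ_θ if each process receives more than θn messages.

An execution satisfies *agreement* if no two processes decide differently, *integrity* if every decision is an input, and *termination* if every process decides. An algorithm *solves consensus* under a communication predicate if all executions respecting the predicate have these three properties.

## 3 A characterization for finite-state algorithms

For 0 ≤ ρ ≤ θ < 1, consider the predicate

$$\Psi(\rho,\theta)\;=\;\mathsf{G}\,\varphi_\rho\;\wedge\;\mathsf{FG}\,(\varphi_=\wedge\varphi_\theta).$$

Every round satisfies the global threshold ρ. Eventually all rounds satisfy φ_= and the threshold θ. For ρ = 0 the global part says only that each process receives some message, which may be its own.

**Theorem 1.** *There is a finite-state algorithm solving consensus under Ψ(ρ,θ) for all n if and only if*

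- *θ > 1/2, or*
- *θ = 1/2 and ρ > 0.*

In both positive cases the algorithm needs only a constant number of consecutive rounds satisfying φ_= ∧ φ_θ. Its tests and operations are of the kind used in [3], applied to several variables. It checks whether received values are equal, compares numbers of messages with thresholds, and computes smor.

## 4 Bounds on memory for majority quorums

Let 0 ≤ t < n/2 and q = n − t. A round is *good for* a set W of processes if all processes in W receive the same multiset, and this multiset consists of the states of at least q processes of W. Nothing is required of the other processes, so they may have crashed.

**Theorem 2.** *Let 0 < ε ≤ (n − 2t)/n. There are an integer d ≤ 9 log₂(1/ε), depending only on ε, and an algorithm for n processes with*

$$|D|(|D|+1)\cdot\big(25\,|D|(|D|+1)(|D|+2)\big)^d$$

*states, such that:*

1. *every execution satisfies agreement and integrity;*
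2. *after any 4d + 2 consecutive rounds that are good for W, all processes in W have decided.*

The lower bound assumes less than Theorem 2 provides. In particular it puts no bound on the time to decide.

**Theorem 3.** *Consider an algorithm for n processes with s states, and its executions in which all heard-of sets are nonempty. Suppose that all these executions satisfy agreement and integrity. Suppose also that whenever, from some round on, everybody hears exactly a fixed set M of q processes, some process of M decides. Then*

$$t\;\le\;(2s)^{2s+1}\,(n-2t).$$

Put γ = n/(n − 2t). As γ grows, the optimal number of bits for binary consensus lies between (1 − o(1)) log₂log₂ γ and O(log γ). So it is bounded exactly when γ is bounded.

## 5 Examples

We take two values, so the algorithm of Theorem 2 has 6·600^d states. We have not optimized the constants.

**Threshold 3/5.** No algorithm of the core language of [3] has all its thresholds at most 3/5. Theorem 2 applies with ε = 1/5 and d = 14. The resulting algorithm has the same set of states for every n, and it decides after 58 good rounds.

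**Strict majority.** For n = 2t + 1 we take ε = 1/n. The algorithm tolerates as many crashes as Paxos. It uses O(log n) bits and decides after O(log n) good rounds. By Theorem 3, any anonymous algorithm for this case has Ω(log n / log log n) states.

**A weak global predicate.** If every process always hears more than one percent of the processes, then by Theorem 1 a strict majority suffices with a constant number of states. The heard-of sets of a round need not intersect.

## 6 Proof of the upper bound

Fix n and q with n/2 < q ≤ n. A *quorum multiset* is a multiset of size at least q.

#### Part 1: The construction

An *automaton* has a finite set Q of states and functions init, δ and out. Here δ(σ,H) ∈ Q and out(H) ∈ D ∪ {?} are defined for quorum multisets H of states. We analyze automata in runs where some messages may be forged.

**Definition 4.** An *(N,f)-run* is a finite sequence c₀, c₁, … of configurations of a set P of at most N processes, subject to the following conditions.

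- For each p we have c₀(p) = init(v_p), where v_p is the input of p.
- A quorum multiset is *available at time r* if it has the form c_r[X] + F, with X ⊆ P and F a multiset of at most f arbitrary states.
- For each p, either c_{r+1}(p) = c_r(p), or c_{r+1}(p) = δ(c_r(p),H) for some H available at time r. The second kind of step is an *update at time r*.

The run *outputs* v ∈ D if out(H) = v for some multiset H available at some time.

A multiset that nobody receives may still produce an output. The parameters N and f are real numbers.

**Definition 5.** For 0 < G ≤ n, an automaton is *G-safe* if it has the following two properties.

- **(A)** Every (2q − G, G/12)-run outputs at most one value.
- **(V)** For each v there is a set Q_v of states, containing init(v), with the following property. If σ ∈ Q_v and at most G/6 messages of a quorum multiset H lie outside Q_v, then δ(σ,H) ∈ Q_v and out(H) ∈ {v,?}.

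It has *latency K* if, starting from arbitrary states, in any K consecutive rounds that are good for a set W, the processes of W receive some H with out(H) ≠ ?.

By (V), an (N, G/6)-run whose inputs are all v outputs no other value, whatever N is.

We start with a variant of the OneThird rule. The automaton B₀ has Q = D, init(v) = v and δ(σ,H) = smor(H). Its output out(H) is v if all messages of H equal v, and ? otherwise.

**Lemma 6.** *B₀ has latency 2, and it is G-safe for 3n/5 < G ≤ n.*

*Proof.* The first good round makes the states equal, and the second produces an output. For (V) take Q_v = {v}, and note that G/6 < q/2.

For (A), consider the first time at which some value v is output. At least q − G/12 processes hold v then. As long as they do, the number of messages other than v in an available multiset is at most

$$(2q-G)-(q-G/12)+G/12\;=\;q-5G/6\;<\;q-n/2\;\le\; q/2 .$$

So every update yields v, these processes keep v, and no other value is output. ∎

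Given an automaton B and a number 0 < G ≤ n, we define an automaton Up(B,G). Put τ = G/6, and note that q > 3τ. A state consists of an *inner state*, which is a state of B, and a *header* (ℓ,x,O,k). In the header:

- ℓ ∈ ℤ₂₅ is the *label* of the current attempt;
- x ∈ D is the input for this attempt;
- O records the outputs of B in this attempt, and is ∅, a singleton, or the whole of D, which stands for a conflict;
- k ∈ D ∪ {?} is a *lock*.

The initial state for input v has header (0,v,∅,?) and inner state init_B(v).

Let H be a quorum multiset, and let H↓ be the multiset of its inner states. We call H *uniform* if all its headers are equal, and *mixed* otherwise. The new header depends only on H. For a uniform H with header (ℓ,x,O,k) there are three rules.

- **U1.** If O = ∅, the new header is (ℓ,x,{v},k) when out_B(H↓) = v ∈ D, and (ℓ,x,∅,k) otherwise.
- **U2.** If O = {v}, the new header is (ℓ,x,{v},v).
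- **U3.** If O = D, the new header is (ℓ+1,y,∅,?), where y = k if k ≠ ?, and y = x otherwise.

For a mixed H, call a label *heavy* if more than 2τ messages carry it. A heavy label ℓ is *selected* if all heavy labels lie in {ℓ−12,…,ℓ}. Since the modulus is 25, at most one label is selected.

- **M.** Suppose ℓ is selected, and let H_ℓ consist of the messages with label ℓ. The new header (ℓ,x,O,k) is computed as follows.
  - x is smor of the x-fields of H_ℓ.
  - Let V be the set of values that belong to the O-field of more than τ messages of H_ℓ. Then O = V if |V| ≤ 1, and O = D otherwise.
  - If more than 2τ messages of H_ℓ have a lock other than ?, then k is smor of these locks. Otherwise k = ?.

  If no label is selected, the new header is (0,x,∅,?), where x is smor of all x-fields of H.

It remains to say what happens to the inner state σ of the receiving process.

- If the label of the process changes, σ is reset to init_B(x), where x is taken from the new header.
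- If the label does not change and rule U1 is used, σ becomes δ_B(σ,H↓).
- In all other cases σ is unchanged.

Finally, out(H) = v if H is uniform with O = {v} and k = v. Otherwise out(H) = ?.

**Proposition 7.** *If B is (13G/12)-safe, then Up(B,G) is G-safe. If B has latency K, then Up(B,G) has latency K + 4.*

Parts 2 and 3 prove this proposition. We will often use the following direct consequence of the thresholds in rule M.

> **(†)** Suppose ℓ is selected. Take any one of the three properties "x = v", "O ⊆ {v}" and "k ∈ {v,?}". If all but at most τ messages of H_ℓ have it, then the new header has it.

#### Part 2: Validity and termination

**Lemma 8.** *If B is G′-safe for some G′ ≥ G, then Up(B,G) satisfies (V) for G.*

*Proof.* Let Q_v consist of the states that have the three properties in (†) and whose inner state is in the corresponding set for B. Suppose at most τ messages of H lie outside Q_v.

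If H is uniform, its header has the three properties, so U1 or U2 applies. The claim then follows from (V) for B. If H is mixed, the new header has the three properties by (†), or, when no label is selected, because q > 2τ. In every case a reset gives init_B(v). ∎

**Lemma 9.** *If B has latency K, then Up(B,G) has latency K + 4.*

*Proof.* After each good round, all processes of W have the same header. So from the second round on they receive uniform multisets carrying their own header. After the second round O ≠ D, and this remains so.

From the third round on, as long as O = ∅, the inner states perform good rounds of B. Hence O is a singleton after round K + 2. Round K + 3 sets the lock, and round K + 4 produces an output. ∎

#### Part 3: Agreement

Let B be G′-safe with G′ ≥ G. The equality G′ = 13G/12 is used only in Lemma 13. Fix a (2q − G, G/12)-run of Up(B,G).

For the analysis, we give each process at each time an *epoch*. This is a natural number congruent to its label modulo 25. All epochs are 0 at time 0, and the epoch of a process changes only in an update.

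Let E_r be the largest epoch assigned up to time r. A process is *stale* at time r if its epoch is less than E_r − 12. Time r is *tame* if at most G/12 processes are stale. A run is tame if all its times are.

Suppose times 0,…,r are tame. A message of an available multiset c_r[X] + F is *genuine* if it comes from a process of X that is not stale. At most τ messages are not genuine. The epochs of genuine messages lie in [E_r − 12, E_r], so their labels determine their epochs.

The label of a uniform multiset is carried by a genuine message, and so is every heavy label. Each such label therefore has an epoch. If there are heavy labels, the one with the largest epoch is selected.

We can now define the epochs at time r + 1. Rules U1 and U2 give the epoch of the label of H, and U3 gives that epoch plus one. Rule M gives the epoch of the selected label, which exists by Lemma 10 below.

The *rank* of a header (ℓ,x,O,k) with epoch e is (e,O,k). We write (e,O,k) ≼ (e′,O′,k′) if

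- e < e′, or
- e = e′, O ⊆ O′, and k ≠ ? implies k′ ≠ ?.

A rank is *certified* at time r if it is the rank of a uniform multiset available at time r. Epoch e + 1 can appear only after a rank (e,D,k) has been certified.

**Lemma 10.** *Suppose times 0,…,r are tame, and H is available at time r.*

1. *If H is mixed, some label is selected.*
2. *Let π be certified at some time ≤ r. Then the header computed from H has rank ≽ π. If H is uniform, its own rank is also ≽ π.*

*In particular, any two certified ranks are comparable.*

*Proof.* We use induction on r. If nothing is certified up to time r, all epochs are 0. Then label 0 is heavy, because q − τ > 2τ.

Otherwise let e be the largest epoch of a rank certified up to time r. No epoch exceeds e + 1. It is enough to treat a rank π of epoch e.

When π was certified, at least q − τ processes had rank π. By induction they have rank ≽ π at time r. The multiset H contains the messages of at least q − G/12 processes, out of at most 2q − G. So the number of messages in H that come from processes of rank ≽ π is at least

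$$(q-\tau)+(q-G/12)-(2q-G)\;=\;3G/4\;>\;4\tau .$$

These messages have epoch e or e + 1, so they are genuine.

If H is uniform, its rank is therefore ≽ π, and rules U1–U3 do not lower the rank.

Suppose H is mixed. If the label of e + 1 is heavy, it is selected, and the new epoch is e + 1. Otherwise more than 2τ of the messages above have epoch e. Then the label of e is heavy and is selected. These messages put every value of the O-field of π into V. If π has a lock, they also make the new lock different from ?. ∎

Next we isolate the instance of B that belongs to an epoch. For e ≥ 1, let b_e be the first time at which some process has epoch e. Let T_e be the set of processes whose label at time b_e − 1 is e mod 25. Put T₀ = ∅.

The processes of T_e may be mistaken for participants of epoch e. At time b_e − 1 their epochs are at most e − 25, so they are stale. Hence |T_e| ≤ G/12 in a tame run.

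**Lemma 11.** *Suppose the run is tame, and some rank of epoch e is certified. Then there are a set P_e of processes and a (|P_e|, G/12 + |T_e|)-run of B, called the inner run of e, with the following properties.*

1. *Each of its inputs is the x-field of some process of epoch e.*
2. *If it outputs no value other than v, then every process of epoch e has O ⊆ {v} at all times. In this case no rank (e,D,k) is certified.*
3. *If a rank (e,D,k) is certified at time r, then all processes of P_e have epoch at least e from time r on.*

*Proof.* Let r₁ be the first time at which a rank of epoch e is certified. Let r₂ be the first time at which a rank (e,D,k) is certified, or the last time of the run if there is none. Up to time r₂ no epoch exceeds e.

Let e ≥ 1. A rank of epoch e − 1 is certified at time b_e − 1. By Lemma 10, all updates from that time on give epoch at least e − 1. Consider a process outside T_e that has label e mod 25 at some time in [b_e, r₂]. Its label has changed since time b_e − 1, so its epoch is e. At the last change of its label, its inner state was reset to init_B(x), with x its own x-field in epoch e. For e = 0, initialization plays the role of this reset.

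Rule U1 is not used in epoch e before time r₁. So at time r₁, the processes outside T_e that have epoch e are still in initial states of B.

By Lemma 10, every update at a time in [r₁, r₂) gives epoch exactly e. So between r₁ and r₂ a process of epoch e keeps its label, and its inner state changes only through U1.

Let P_e consist of the processes outside T_e that have epoch e at time r₂. The inner run covers the times r₁,…,r₂. In it, a process of P_e has its inner state once it has epoch e. Before that, it waits in the initial state with which it will enter epoch e.

Let H be uniform and available at one of these times. By Lemma 10 its epoch is e. Apart from at most G/12 forged messages and at most |T_e| messages from T_e, its messages come from processes of P_e that already have epoch e. So H↓ is available in the inner run. This shows that the inner run is a run of B, and it satisfies (1).

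For (2), we show by induction on time, up to r₂, that O ⊆ {v} for all processes of epoch e. Initialization and U3 give ∅. Rule U1 adds only an output of the inner run. Rule U2 copies O from a genuine message, and rule M is covered by (†). So no rank (e,D,k) is certified at time r₂, which means that r₂ is the end of the run.

For (3), the processes of P_e have epoch e at time r₂ ≤ r, and Lemma 10 applies to their later updates. ∎

**Lemma 12.** *A tame run outputs at most one value.*

*Proof.* An output of v is a certified rank (e,{v},v). Take one with e minimal.

Certified ranks are comparable, so those of epoch e have O-field ∅, {v} or D. Hence v is the only output in epoch e, and U2 sets only the lock v in this epoch. By induction on time and (†), all processes of epoch e have k ∈ {v,?}.

Suppose a rank (e,D,k) is certified. It is not ≼ (e,{v},v), so it is ≽ (e,{v},v). Thus k ≠ ?, and so k = v. Therefore U3 enters epoch e + 1 only with x = v. By induction on time and (†), all processes of epoch e + 1 have x = v.

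If no rank of epoch e + 1 is certified, there are no further outputs. Otherwise, all inputs of the inner run of e + 1 are v. Its multisets have at most G/12 + |T_{e+1}| ≤ G′/6 forged messages. By (V), it outputs no value other than v. By Lemma 11(2), the only possible output in epoch e + 1 is v, and epoch e + 2 never appears. ∎

The next lemma is the reason why labels can be reused.

**Lemma 13.** *If G′ = 13G/12, the run is tame.*

*Proof.* Suppose times 0,…,r are tame, and put m = E_{r+1}. If m ≤ 12, nobody is stale at time r + 1. So let m > 12. For every e < m, a rank (e,D,k) is certified by time r. We consider the twelve epochs e = m − 12,…,m − 1, and apply the previous lemmas to the run up to time r.

Put b = b_{m−12}, so that E_{b−1} = m − 13. By Lemma 10, all updates from time b − 1 on give epoch at least m − 13. A process of T_e has epoch at most e − 25 ≤ m − 26 at time b_e − 1. So it has not been updated between times b − 1 and b_e − 1. Hence already at time b − 1 it has label e mod 25, and its epoch is less than E_{b−1} − 12.

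The twelve sets T_e are therefore disjoint sets of processes that are stale at time b − 1. This time is tame, so |T_e| ≤ G/144 for one of them. For this e, the number of forged messages in a multiset of the inner run is at most

$$G/12+G/144\;=\;G'/12 .$$

A rank (e,D,k) is certified, so by Lemma 11(2) the inner run outputs at least two values. Property (A) of B now gives |P_e| > 2q − G′.

By Lemmas 11(3) and 10, the processes of P_e have epoch at least e ≥ m − 12 at time r + 1. So the number of stale processes at that time is less than

$$(2q-G)-(2q-G')\;=\;G/12 .\qquad ∎$$

Lemmas 8, 9, 12 and 13 prove Proposition 7.

#### Part 4: Iterating the construction

**Lemma 14.** *For 0 < ε ≤ 1 there is an εn-safe automaton with latency 4d + 2 and with |D|·(25|D|(|D|+1)(|D|+2))^d states. Here d ≤ 9 log₂(1/ε) depends only on ε.*

*Proof.* Let d ≥ 0 be the least integer with (13/12)^d ε > 3/5. By minimality, (13/12)^d ε ≤ 1. Since (13/12)⁹ > 2, this gives the bound on d.

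Put G_i = (13/12)^{d−i} εn and B_i = Up(B_{i−1},G_i) for i = 1,…,d, and define G₀ by the same formula. By Lemma 6 and Proposition 7, B_i is G_i-safe and has latency 4i + 2. Each level multiplies the number of states by the number of headers. ∎

*Proof of Theorem 2.* Take the automaton B_d of Lemma 14 and add a decision variable. A process that receives fewer than q messages does nothing. A process that receives a quorum multiset H applies δ. If it is undecided and out(H) ≠ ?, it decides out(H).

We have n ≤ 2q − εn, so every finite execution is a (2q − εn, 0)-run. Agreement follows from (A). The second statement of the theorem follows from the latency.

For integrity, consider the values that occur as a state of B₀, as an x-field, as a lock, or as the element of a singleton O-field. Every rule takes such values, and its output, from the same kinds of places in existing states. For the O-field in rule M this holds because V = {v} requires a message with O = {v}. So all these values are inputs. ∎

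## 7 Proof of the lower bound

Fix an algorithm as in Theorem 3. We use only two input values, a and b, and only rounds with nonempty heard-of sets. We may assume t ≥ 2.

#### Part 1: Open and locked configurations

For A ⊆ Π, a *configuration on A* is a function A → Q. In a *round on A*, the processes of A hear only processes of A.

A process *idles* if it hears only itself. This applies the map ι(σ) = δ(σ,{σ}) to its state. Since Q is finite, there is λ ≥ 1 such that ι^λ is idempotent. A state is *resting* if ι^λ fixes it. Thus λ idle rounds make any state resting, and they leave a resting state unchanged.

A configuration on A is *legal* if its states are resting and it is the restriction of a reachable configuration. For legal c on A, we write c ⇒ c′ if c′ has resting states and is obtained from c by a number of rounds on A that is divisible by λ. This relation is reflexive and transitive. Processes outside A can idle during these rounds, so c′ is legal. For the same reason, c ⇒ c′ remains true if we add the same processes, in the same resting states, to both sides.

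Let c be legal on A, and let M ⊆ A have size q. If everybody hears exactly M from c on, some process of M decides a or b. By anonymity, this value depends only on the multiset c[M]. We denote it by val(c[M]).

A legal configuration on A, with |A| ≥ q + 1, is *v-locked* if val(c[M]) = v for all M ⊆ A of size q. It is *open* if it is neither a-locked nor b-locked. We use three immediate facts.

- If some process has decided v, the configuration is v-locked, by agreement.
- A legal configuration with an open restriction is open.
- Two configurations with a common sub-multiset of size q cannot be locked to different values. This applies, in particular, to two configurations on A that differ in at most one process.

There is an open configuration on Π. To see this, let every initial configuration idle for λ rounds. By integrity, the result is a-locked if all inputs are a, and b-locked if all inputs are b. Changing the inputs one at a time, we must meet an open configuration.

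**Lemma 15.** *Let c be legal on A, with |A| ≥ q + 1.*

1. *Suppose val(c[M]) = v. Then there is a sequence c = c₀,…,c_j, ending in a v-locked configuration, such that c ⇒ c_i for all i, each c_i agrees with c outside M, and consecutive terms differ in at most one process.*
2. *Suppose c is open, and C ⊆ A has at least q + 1 elements. Then there is c′ with c ⇒ c′ whose restriction to C is open.*

*Proof.* Call two configurations adjacent if they differ in at most one process. Let S_r be the set of configurations on M obtained from the restriction of c by exactly r rounds on M.

Each S_r is connected, by induction on r. The successors of a single configuration form a connected set, because processes choose their heard-of sets independently. Adjacent configurations have adjacent successors when everybody idles.

For a large multiple r of λ, the set S_r contains a configuration in which v has been decided. It also contains the restriction of c, obtained by idling. Join the two by a path in S_r, apply ι^λ to every state on the path, and extend each term by c outside M. This proves (1).

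For (2), apply (1) to both values and join the two sequences at c. Their restrictions to C form a path from an a-locked to a b-locked configuration. Some term of this path is open. ∎

#### Part 2: Eliminating a state

For an open configuration c on A and a nonempty set R ⊆ A, put

$$U(c,R)\;=\;\{\,c'(p)\;:\;p\in R,\ c\Rightarrow c',\ c'\text{ is open}\,\}.$$

This is a nonempty subset of Q. It consists of the states that processes of R can take while both decisions are still possible. The next lemma shrinks this set by silencing a few processes.

**Lemma 16.** *Let c be open on A, and put h = 2q + 1 − |A|. Let R ⊆ A satisfy |A ∖ R| ≥ q + 1 and |R| ≥ 4s³h. Then there are disjoint sets Z, R′ ⊆ R and an open configuration c′ on A ∖ Z such that*

$$|Z|\le sh,\qquad |R'|\ge |R|/(2s),\qquad U(c',R')\subsetneq U(c,R).$$

*Proof.* Put U = U(c,R) and u = |U| ≤ s. By Lemma 15(2), there is c₁ with c ⇒ c₁ whose restriction to A ∖ R is open. At least |R|/s processes of R have the same state in c₁. Split them into a set Z of size uh and the remainder R′. Then

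$$|R'|\;\ge\;|R|/(2s)\;\ge\;2s^2h .$$

Let y be the restriction of c₁ to A′ = A ∖ Z. It is open. For every open c′ with y ⇒ c′ we have U(c′,R′) ⊆ U, because the processes of Z can idle. Suppose, for a contradiction, that equality holds for every such c′.

*The processes of Z can be given arbitrary states from U.* Write U = {σ₁,…,σ_u}. By our supposition, there are open configurations y ⇒ y₁ ⇒ … ⇒ y_u and processes p_i ∈ R′ with y_i(p_i) = σ_i.

Since |R′| ≤ n − q − 1 < q, we can choose a set C of size q + 1 with R′ ⊆ C ⊆ A′. By Lemma 15(2), there is z with y_u ⇒ z whose restriction to C is open.

For every function κ: Z → U we have c ⇒ z ∪ κ. Indeed, in c₁ each process p ∈ Z has the same state as all the p_i. If κ(p) = σ_i, let p hear exactly what p_i hears until y_i is reached, and let it idle afterwards. No other process hears p, so the rounds on A′ are unaffected. The configuration z ∪ κ is open, since its restriction to C is.

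*Claim.* For every κ: Z → U and v ∈ {a,b}, there is a v-locked configuration w on A that agrees with z ∪ κ outside C, and in which at least uh processes of R′ share a state from U.

To prove the claim, choose M ⊆ C with val(z[M]) = v, and apply Lemma 15(1) to z ∪ κ. Let w be the term that follows the last open term of the sequence. From w on, all terms are locked and consecutive terms are adjacent. The final term is v-locked, so w is v-locked too. In the last open term, all processes of R′ have states in U. So in w, all but at most one of them do. One state of U is then shared by at least (2s²h − 1)/s ≥ uh of them. This proves the claim.

We apply the claim twice.

- Let κ₁ assign each state of U to exactly h processes. We get an a-locked configuration w₁, with a shared state α ∈ U.
- Let κ₂ assign α to all of Z. We get a b-locked configuration w₂, with a shared state β ∈ U.

Let μ be the multiset consisting of z[A′ ∖ C], together with uh copies of α and h copies of β. Its size is

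$$(|A|-uh-q-1)+uh+h\;=\;q .$$

The multiset μ occurs in w₁, where the copies of α come from R′ and the copies of β from Z. It also occurs in w₂, where the copies of α come from Z and the copies of β from R′. So val(μ) is both a and b, a contradiction. ∎

*Proof of Theorem 3.* Put g = n − 2t = 2q − n. Start with an open configuration on A = Π, and any set R of size t − 1. Then |A ∖ R| = q + 1 and h = g + 1 ≤ 2g.

Apply Lemma 16 repeatedly, replacing A by A ∖ Z and R by R′. The condition |A ∖ R| ≥ q + 1 is preserved. Each application multiplies h by at most s + 1 ≤ 2s, and divides |R| by at most 2s.

The sets U are nonempty and strictly decreasing, so there are at most s − 1 applications. Hence after some j ≤ s − 1 applications we have |R| < 4s³h. This gives

$$t-1\;<\;4s^3\,(2s)^{2j}\cdot 2g\;\le\;(2s)^{2s+1}g .$$

Both sides are integers, so the theorem follows. ∎

## 8 Proof of the characterization

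#### Part 1: Impossibility

Let θ < 1/2, let n be even, and split the processes into two halves. Suppose all inputs are a and everybody always hears the first half. This execution respects Ψ(ρ,θ), so the first half decides a. Symmetrically, the second half decides b when all inputs are b and everybody hears the second half.

Now give the two halves inputs a and b. Let each half hear only itself until both have decided, and let everybody hear everybody afterwards. This execution respects Ψ(ρ,θ) and violates agreement.

Let θ = 1/2 and ρ = 0, and take n = 2t + 1. Every finite sequence of rounds with nonempty heard-of sets extends to an execution respecting Ψ(0,1/2), by letting everybody hear a fixed set of t + 1 processes. So an algorithm solving consensus satisfies the hypotheses of Theorem 3. Hence t ≤ (2s)^{2s+1}, and s is unbounded as n grows.

#### Part 2: Thresholds above one half

Let θ > 1/2 and q = ⌊θn⌋ + 1. Then 2q − n > (2θ − 1)n. So Theorem 2 applies with ε = 2θ − 1, which does not depend on n. Every round satisfying φ_= ∧ φ_θ is good for Π.

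#### Part 3: Threshold one half with a global predicate

Let θ = 1/2, ρ > 0 and q = ⌊n/2⌋ + 1. Let B be the ρn-safe automaton of Lemma 14, and put G = min(1,ρn). We run Up(B,G) as in the proof of Theorem 2, with one more rule.

- **J.** Suppose a process with label ℓ receives fewer than q messages, and one of them has label ℓ + j with 1 ≤ j ≤ 12. The process copies the header of such a message with j maximal, breaking ties by a fixed order. It resets its inner state to init_B(x).

The number of states does not depend on n. Rule J preserves integrity. It is not used in rounds that are good for Π, so termination follows from Lemma 9.

It remains to prove agreement. We have n ≤ 2q − G and G/12 < 1. So there are no forged messages, and a time is tame exactly when nobody is stale. We call an application of J a *jump*, and do not count it as an update. A jump gives the epoch of the copied header.

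At a tame time, a process that receives fewer than q messages jumps exactly when it hears an epoch larger than its own. It then moves to the largest epoch it hears. The proofs of Lemmas 10–12 remain valid, for the following reasons.

- A jump creates no new epoch and raises the rank of the process. So processes of rank ≽ π keep this property, as Lemma 10 requires.
- A jump copies a header of the target epoch. So it preserves the invariants on x, O and k used in Lemmas 11 and 12.
- Since nobody is stale, labels determine epochs and the sets T_e are empty. A process that jumps into epoch e resets its inner state, and nobody jumps out of epoch e before epoch e + 1 exists. So the inner run of Lemma 11 is defined as before.

We replace Lemma 13 by the following argument. Suppose times 0,…,r are tame and m = E_{r+1} ≥ 1. A rank (m−1,D,k) is certified by time r. By Lemma 11(2), the inner run of m − 1 outputs at least two values. Property (A) of B gives

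$$|P_{m-1}|\;>\;2q-\rho n\;>\;n-\rho n .$$

By Lemma 11(3), these processes have epoch at least m − 1 at time r.

Every process hears more than ρn processes in the next round, so it hears one from P_{m−1}. If it receives a quorum multiset, Lemma 10 gives it epoch at least m − 1. Otherwise it either has such an epoch already or obtains one by a jump. So nobody is stale at time r + 1.

Thus every finite execution respecting the global predicate is tame, and Lemma 12 gives agreement. This completes the proof of Theorem 1. ∎

## 9 Conclusions

The threshold 2/3 found for algorithms without timestamps comes from their syntax. For arbitrary finite-state algorithms the boundary is 1/2, and it is attained exactly when the global threshold is positive. With O(log n) bits, a strict majority suffices without any global predicate.

Three questions remain open.

- Our bounds for a strict majority do not match: the optimal number of bits lies between order log log n and order log n.
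- The lower bound uses anonymity. We do not know whether a constant number of bits suffices for a strict majority when processes know who sent each message.
- Our bounds concern algorithms in the Heard-Of model, where rounds are given. They do not count the memory needed to implement rounds over an asynchronous network, and it would be interesting to know how small that can be.

## References

1. J. Aspnes. A modular approach to shared-memory consensus, with applications to the probabilistic-write model. *Distributed Computing* 25, 2012.
2. H. Attiya, A. Bar-Noy, D. Dolev. Sharing memory robustly in message-passing systems. *J. ACM* 42, 1995.
3. A. R. Balasubramanian, I. Walukiewicz. Characterizing consensus in the Heard-Of model. arXiv:2004.09621, 2020. Conference version: [4].
4. A. R. Balasubramanian, I. Walukiewicz. Characterizing consensus in the Heard-Of model. *CONCUR*, 2020.
5. P. Blanchard, S. Dolev, J. Beauquier, S. Delaët. Self-stabilizing Paxos. arXiv:1305.4263, 2013.
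6. C. Lenzen, J. Rybicki, J. Suomela. Towards optimal synchronous counting. *PODC*, 2015. arXiv:1503.06702.
7. T. D. Chandra, S. Toueg. Unreliable failure detectors for reliable distributed systems. *J. ACM* 43, 1996.
8. B. Charron-Bost, A. Schiper. The Heard-Of model: computing in distributed systems with benign faults. *Distributed Computing* 22, 2009.
9. C. Delporte-Gallet, S. Devismes, H. Fauconnier, F. Petit, S. Toueg. With finite memory consensus is easier than reliable broadcast. *OPODIS*, 2008.
10. C. Delporte-Gallet, H. Fauconnier, A. Tielmann. Fault-tolerant consensus in unknown and anonymous networks. arXiv:0903.3461, 2009.
11. D. Dolev, N. Shavit. Bounded concurrent time-stamping. *SIAM J. Comput.* 26, 1997.
12. C. Dwork, N. Lynch, L. Stockmeyer. Consensus in the presence of partial synchrony. *J. ACM* 35, 1988.
13. A. J. Fernández-Pinto, M. Bravo, G. Chockler, A. Gotsman. Optimal signature-free consensus made simple. arXiv:2611.41761, 2026.
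14. F. Fich, M. Herlihy, N. Shavit. On the space complexity of randomized synchronization. *J. ACM* 45, 1998.
15. M. Fischer, N. Lynch, M. Paterson. Impossibility of distributed consensus with one faulty process. *J. ACM* 32, 1985.
16. E. Gafni. Round-by-round fault detectors: unifying synchrony and asynchrony. *PODC*, 1998.
17. A. Israeli, M. Li. Bounded time-stamps. *Distributed Computing* 6, 1993.
18. L. Lamport. The part-time parliament. *ACM Trans. Comput. Syst.* 16, 1998.
19. D. Malkhi, M. Reiter. Byzantine quorum systems. *Distributed Computing* 11, 1998.
20. O. Marić, C. Sprenger, D. Basin. Consensus refined. *DSN*, 2015.
21. N. Santoro, P. Widmayer. Time is not a healer. *STACS*, 1989.
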